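\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Dynamical Frames and Central Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15, 47D03, 47A15, 43A17, 20M14}
\keywords{Dynamical frames, central frame representation, maximal abelian algebra, commutant lifting, finite width}

\begin{abstract}
A frame representation of a semigroup is central if its frame generators are all equivalent. Bailey, Han, Kornelson, Larson and Liu proposed a characterization of these representations, and conjectured that every frame representation of a commutative semigroup generates a maximal abelian algebra. Dan, Guo and Li have since found noncentral frame representations of $\Z_+^2$. We ask which semigroups have only central frame representations. We prove that a cancellative semigroup with this property is commutative and that each of its faces is almost totally ordered by divisibility. For finitely generated semigroups and for seminormal semigroups this condition is also sufficient, and it is equivalent to the validity of the conjecture. In particular, a finitely generated cancellative semigroup has only central frame representations exactly when it is commutative and has rank at most one modulo its units, and the conjecture is false for $\Z_+^k$, $k\ge2$. For an arbitrary commutative cancellative semigroup, we show that Bessel vectors lift to the regular representation with a uniform bound if and only if the divisibility order has finite width.
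\end{abstract}

\maketitle

\section{Introduction}

In dynamical sampling one observes an evolving state through a fixed sensor and tries to reconstruct the initial state \cite{ACMT}. When the evolution is governed by a representation $\pi$ of a countable unital semigroup $\cS$ on a Hilbert space $H$, stable reconstruction amounts to the frame property of an orbit $\{\pi(s)\xi\}_{s\in\cS}$. It is then natural to ask whether two admissible sensors can be essentially different.

Recall that $\xi\in H$ is a \emph{Bessel vector} of $\pi$ if the \emph{analysis operator}
$$\Theta_\xi x=\{\langle x,\pi(s)\xi\rangle\}_{s\in\cS}$$
is bounded from $H$ to $\ell^2(\cS)$, and a \emph{frame vector} if $\Theta_\xi$ is also bounded below. A \emph{frame representation} is one that has a frame vector. Frame vectors $\xi,\eta$ are \emph{equivalent} if $\eta=T\xi$ for an invertible $T$ commuting with $\pi(\cS)$. A frame representation is \emph{central} if any two of its frame vectors are equivalent. We write $\cA_\pi$ for the closed linear span of $\pi(\cS)$ in the weak operator topology (wot).

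Han and Larson \cite{HL} showed that a group has only central frame representations if and only if it is abelian. Christensen, Hasannasab and Philipp \cite{CHP} proved that $\Z_+$ has this property, and Aguilera, Cabrelli, Carbajal and Paternostro \cite{ACCP} treated $\Z\times\Z_+$. General semigroups were considered by Bailey, Han, Kornelson, Larson and Liu \cite{BHKLL}. Their Theorem 2.7 states that $\pi$ is central if and only if $\Theta_\xi(H)$ is co-hyperinvariant for the left regular representation, for every frame vector $\xi$. They deduced that all frame representations of $\Z_+^k$ are central, and conjectured that $\cA_\pi$ is maximal abelian whenever $\cS$ is commutative.

However, Dan, Guo and Li \cite{DGL} used invariant subspaces of the Bergman space to construct noncentral frame representations of $\Z_+^k$ for $k\geq2$. So co-hyperinvariance is necessary but not sufficient. The gap is in the proof of \cite[Lemma 2.6]{BHKLL}, where a Bessel vector of a compression of the regular representation is taken to be a Bessel vector of the regular representation itself. As for the conjecture, Cheshmavar \cite{Ch} verified it for $\Z_+$ and in finite dimensions, and left it open for $\Z_+^k$, $k\ge2$.

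In this paper we relate both questions to divisibility in $\cS$. Call a commutative cancellative semigroup \emph{almost total} if it has an element $c$ such that, for all $a$ and $b$, either $a$ divides $bc$ or $b$ divides $ac$. For a cancellative semigroup $\cS$ consider the following statements:
\begin{itemize}
\item[(C)] every frame representation of $\cS$ is central;
\item[(M)] $\cA_\pi$ is maximal abelian for every frame representation $\pi$ of $\cS$;
\item[(T)] $\cS$ is commutative, and every face (divisor-closed unital subsemigroup) of $\cS$ is almost total.
\end{itemize}
We prove that each of (C) and (M) implies (T) (Theorem \ref{necessity}). In particular, the conjecture is false. The three statements are equivalent if $\cS$ is finitely generated (Theorem \ref{fg}) or seminormal (Theorem \ref{seminormal}). Some such hypothesis is needed (Proposition \ref{limit}). We also determine, among all commutative cancellative semigroups, those for which the faulty step in \cite{BHKLL} can be replaced by a uniformly bounded lifting. They are the semigroups of finite width $w$, and the best lifting constant lies between $w^{1/21}$ and $\sqrt{2w}$ (Theorem \ref{lifting}).

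The negative results combine Riesz products with Scott Brown's iteration \cite{Brown,BFP}; factorization theorems of this kind for the polydisc are due to Bercovici and Westwood \cite{BW}. The final step extends the perturbation by a joint eigenvector used in \cite{DGL}. The lifting theorem adapts Sarason's duality argument \cite{Sarason}, with Dilworth's theorem \cite{Dilworth} supplying a substitute for the outer functions available on ordered groups \cite{HeL}. The seminormal case rests on a symmetry property of unbounded Hankel forms, which for $\Z_+$ and scalar symbols is contained in a theorem of G\'erard and Pushnitski \cite{GP}.

\section{Central Frame Representations}

Throughout, $\cS$ is countable, has an identity $e$ and is left cancellative, and representations are unital. \emph{Cancellative} means cancellative on both sides. The left regular representation on $\ell^2(\cS)$ is $\lambda(s)\delta_t=\delta_{st}$. An \emph{invariant subspace} is a closed subspace invariant under $\lambda(\cS)$, and its orthogonal complement is \emph{co-invariant}.

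An \emph{intertwiner} for $\pi$ is a bounded operator $X:\ell^2(\cS)\to H$ with $X\lambda(s)=\pi(s)X$ for all $s$. The intertwiners are exactly the operators $\Theta_\eta^*$ with $\eta=X\delta_e$ a Bessel vector, and the surjective ones correspond to frame vectors. Two frame vectors $\xi,\eta$ are equivalent if and only if $\ker\Theta_\xi^*=\ker\Theta_\eta^*$.

If $M$ is co-invariant, with orthogonal projection $P_M$, then the \emph{model representation} $\lambda_M(s)=P_M\lambda(s)|_M$ has the frame vector $P_M\delta_e$, whose intertwiner is $P_M$. Conversely, if $\xi$ is a frame vector of $\pi$, then $M=\Theta_\xi(H)$ is co-invariant, and $\Theta_\xi^*|_M$ is a similarity carrying $(\lambda_M,P_M\delta_e)$ to $(\pi,\xi)$; see \cite[Proposition 2.3]{BHKLL}.

We begin with a corrected form of \cite[Theorem 2.7]{BHKLL}. For $g,h\in\ell^2(\cS)$ define a function on $\cS$ by $(R_gh)(s)=\langle h,\lambda(s)g\rangle$. Those $R_g$ that are bounded on $\ell^2(\cS)$ are the adjoints of the operators in $\cA_\lambda'$. Co-hyperinvariance asks for invariance under these alone, whereas centrality involves the unbounded ones too.

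\begin{prop}\label{criterion}
For a frame representation $\pi$ the following are equivalent:
\begin{itemize}
\item[(i)] $\pi$ is central.
\item[(ii)] For every frame vector $\xi$, every intertwiner vanishes on $\ker\Theta_\xi^*$.
\item[(iii)] For every frame vector $\xi$, the space $M=\Theta_\xi(H)$ satisfies $R_gM\subseteq M$ whenever $g\in\ell^2(\cS)$ and $R_gM\subseteq\ell^2(\cS)$.
\end{itemize}
\end{prop}

\begin{proof}
If $X$ is an intertwiner, then $\Theta_\xi^*+\varepsilon X$ is a surjective intertwiner for small $\varepsilon>0$. Under (i) it has the same kernel as $\Theta_\xi^*$, which gives (ii). Applying (ii) to two frame vectors in both orders gives (i).

Every $\eta\in H$ has the form $\Theta_\xi^*g$, and then $\langle x,\pi(s)\eta\rangle=(R_g\Theta_\xi x)(s)$. By the closed graph theorem, $\eta$ is Bessel if and only if $R_gM\subseteq\ell^2(\cS)$. In that case $\Theta_\eta^*$ vanishes on $M^\perp$ if and only if $\Theta_\eta(H)=R_gM$ lies in $M$. So (ii) and (iii) are equivalent.
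\end{proof}

The next lemma will be used to refute (C) and (M) at the same time.

\begin{lem}\label{obstruction}
Let $N_0\subseteq N$ be invariant subspaces and let $B$ be a bounded operator on $\ell^2(\cS)$. Suppose that $BN_0=0$, that each $B\lambda(s)-\lambda(s)B$ has range in $N_0$, and that $BN\not\subseteq N$. Then $\cS$ satisfies neither {\rm(C)} nor {\rm(M)}.
\end{lem}

\begin{proof}
The operator $P_{N^\perp}B$ is an intertwiner for $\lambda_{N^\perp}$ that does not vanish on $N$. So $\lambda_{N^\perp}$ is not central. Next, identify $\pi=\lambda_{N_0^\perp}$ with the representation on $\ell^2(\cS)/N_0$. Then $B$ induces an operator in $\cA_\pi'$. This operator does not preserve the $\pi$-invariant subspace $N/N_0$, so it is not in $\cA_\pi$.
\end{proof}

\begin{theo}\label{commutative}
A cancellative semigroup satisfying {\rm(C)} or {\rm(M)} is commutative.
\end{theo}

\begin{proof}
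For (M), take $\pi=\lambda$. Now assume (C). The operators $\rho(t)\delta_x=\delta_{xt}$ are isometries commuting with $\lambda$. Proposition \ref{criterion}, applied to $P_{N^\perp}\rho(t)$, shows that $\rho(t)N\subseteq N$ for every invariant subspace $N$. Let $U$ be the group of units. By cancellation $ab=e$ implies $ba=e$, so $\cS\setminus U$ is a two-sided ideal.

Let $s\notin U$ and $t\notin\bigcap_n\cS s^n$. Write $t=xs^n$ with $n\ge0$ and $x\notin\cS s$. The elements $xs^j$ are distinct, and $h=\sum_{j\ge0}2^{-j}\delta_{xs^j}$ satisfies $2h(ys)=h(y)$ for all $y\in\cS$. So $h$ is orthogonal to the invariant subspace generated by $2\delta_s-\delta_e$. That subspace contains $2\delta_{st}-\delta_t$. Hence $h(st)=2^{-n-1}$, that is, $st=xs^{n+1}=ts$.

This applies whenever $t\in U$. If $s,t\notin U$, it applies to $(s,t)$ or to $(t,s)$, since $t\in\cS s^2$ and $s\in\cS t$ together would give $e\in\cS s$. Thus nonunits commute with everything.

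Finally, let $Q$ be a projection in the von Neumann algebra generated by $\rho(U)$ on $\ell^2(U)$. Then $Q\ell^2(U)\oplus\ell^2(\cS\setminus U)$ is an invariant subspace. It is therefore invariant under the unitary group $\rho(U)$, and $Q$ commutes with $\rho(U)$. So this von Neumann algebra is abelian, and so is $U$.
\end{proof}

\begin{rem}
Left cancellation alone is not enough. Let $\cS$ be generated by $e,s_1,s_2,\dots$ subject to $s_is_j=s_j$ for $i>j$. It is left cancellative, because $e,s_1,\dots,s_n$ generate a copy of the ordinals below $\omega^n$ under addition. For every $g$ we have $\lambda(s_i)g\to g-g(e)\delta_e$ weakly. If $\xi$ is a frame vector and $\eta=\Theta_\xi^*g$ is Bessel, then $\pi(s_i)\eta\to0$ weakly, so $\eta=g(e)\xi$. Thus every frame representation of this noncommutative semigroup is central.
\end{rem}

\section{Noncentral frame representations of commutative semigroups}

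From now on $\cS$ is commutative and written additively, except in the statements of Theorems \ref{necessity} and \ref{fg}. Let $G=\cS-\cS$ be its group of differences and $U=\cS\cap(-\cS)$ its group of units. Every finite subset of $G$ can be translated into $\cS$ by an element of $\cS$.

\begin{defi}
$\cS$ is \emph{almost total} if there is $c\in\cS$ such that
$$c+\gamma\in\cS\quad\text{or}\quad c-\gamma\in\cS\qquad\text{for every }\gamma\in G.$$
A \emph{face} of $\cS$ is a subsemigroup $F\ni0$ such that $a,b\in\cS$ and $a+b\in F$ imply $a,b\in F$.
\end{defi}

Both $\cS$ and $U$ are faces. Every face $F$ contains $U$ and satisfies $\cS\cap(F-F)=F$. Almost totality of $F$ refers to its own group $F-F$.

We work on the compact dual group of $G$, with Haar probability measure. Let $\chi_\gamma$ be the character given by $\gamma\in G$. For $J\subseteq G$, let $L^p_J$ be the space of $L^p$ functions whose \emph{spectrum} (Fourier support) lies in $J$. A \emph{polynomial} is a function with finite spectrum. We identify $\ell^2(\cS)$ with $L^2_\cS$, so that $\lambda(s)$ is multiplication by $\chi_s$. For a subgroup $K$ of $G$, let $E_K$ be the conditional expectation that keeps the Fourier coefficients in $K$ and deletes the others.

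Fix a F{\o}lner sequence $(\Phi_n)$ in $G$. Convolution with the Fej\'er kernels $|\Phi_n|^{-1}|\sum_{\gamma\in\Phi_n}\chi_\gamma|^2$ shows that every $\phi\in L^\infty_J$ is a bounded a.e.\ limit of polynomials with spectrum in $J$. We use three consequences freely. First, $L^\infty_JL^2_{J'}\subseteq L^2_{J+J'}$. Second, for $\phi\in L^\infty_\cS$, the operator $y\mapsto P_M(\phi y)$ belongs to $\cA_{\lambda_M}$, and every intertwiner $X$ for $\lambda_M$ satisfies
\begin{equation}\label{module}
X(\phi y)=P_M(\phi Xy)\qquad(y\in L^2_\cS).
\end{equation}
Third, if
$$\cZ=\Big\{r\in L^1:\int\chi_sr=0\text{ for all }s\in\cS\Big\},$$
then $\int\phi r=0$ for all $\phi\in L^\infty_\cS$ and $r\in\cZ$.

\begin{rem}
If $A\in\cA_\lambda'$ and $\phi=A1$, then $\|\phi x\|_2\le\|A\|\|x\|_2$ for polynomials $x\in L^2_\cS$, and by translation for all polynomials. So $\phi$ is bounded, and $\cA_\lambda=\cA_\lambda'=L^\infty_\cS$. Thus the Bessel vectors of $\lambda$ are the functions in $L^\infty_\cS$, and in the commutative case every co-invariant subspace is co-hyperinvariant.
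\end{rem}

For a family $\gamma_1,\dots,\gamma_n$ in an abelian group, consider the symmetric set
$$\Sigma=\Sigma(\gamma)=\Big\{\sum_j\epsilon_j\gamma_j:\ \epsilon\in\{0,1,-1\}^n,\ \epsilon\neq0\Big\}.$$
Put $\theta=2\sqrt2/\pi<1$.

\begin{lem}\label{riesz}
For $\gamma_1,\dots,\gamma_n\in G$ there is a polynomial $R$ such that $\|R\|_1\le\theta^n$ and $|R|^2-1$ has spectrum in $\Sigma$.
\end{lem}

\begin{proof}
For unimodular $\omega_j$, the product $R=\prod_j(1+\omega_j\chi_{\gamma_j})/\sqrt2$ has the second property. The mean of $|1+\omega|$ over the circle is $4/\pi$. So the mean of $\|R\|_1$ over all $(\omega_1,\dots,\omega_n)$ is $\theta^n$.
\end{proof}

\begin{lem}\label{factor}
If $\cS$ is not almost total, there are $f,g,h\in L^2_\cS$ with
$$f\bar h\in\cZ,\qquad g\bar h-1\in\cZ,\qquad \hat f(0)\ne0.$$
\end{lem}

\begin{proof}
\emph{Step 1. For all $c\in\cS$ and $n$ there are $\gamma_1,\dots,\gamma_n$ with $(c+\Sigma)\cap\cS=\emptyset$.}
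Suppose $\gamma_1,\dots,\gamma_{n-1}$ have been found, and let $\Sigma'$ be their set of signed sums. Choose $c'\in\cS$ with $c'-c-\sigma\in\cS$ for all $\sigma\in\Sigma'\cup\{0\}$. Then choose $\gamma_n$ such that neither of $c'\pm\gamma_n$ is in $\cS$. If $c+\sigma\pm\gamma_n$ were in $\cS$, adding $c'-c-\sigma$ would give a contradiction.

\emph{Step 2. Write $\|r\|_*=\operatorname{dist}_{L^1}(r,\cZ)$. If $\|r\|_*<\delta^2$ and $\varepsilon>0$, there are polynomials $x,y\in L^2_\cS$ with}
$$\|x\|_2,\|y\|_2<\delta,\qquad\|x\|_1,\|y\|_1<\varepsilon,\qquad\|r-x\bar y\|_*<\varepsilon.$$
We may assume $\|r\|_1<\delta^2$. Factoring $r$ in $L^2$ and approximating, we get polynomials $a,b$ with $\|a\|_2,\|b\|_2<\delta$ and $\|r-a\bar b\|_1<\varepsilon$. Let $D$ be the union of the spectra of $a\bar b$, $|a|^2$ and $|b|^2$, and choose $c\in\cS$ with $c+D\subseteq\cS$. Take $\gamma_1,\dots,\gamma_n$ from Step 1 and $R$ from Lemma \ref{riesz}.

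A relation $s+d+\sigma=0$ with $s\in\cS$, $d\in D$, $\sigma\in\Sigma$ would give $c-\sigma\in\cS$, which is impossible. Hence $u(|R|^2-1)\in\cZ$ for $u=a\bar b,|a|^2,|b|^2$. Put $x=\chi_taR$ and $y=\chi_tbR$, with $t$ chosen so that both spectra lie in $\cS$. Then $x\bar y-a\bar b\in\cZ$, $\|x\|_2=\|a\|_2$ and $\|y\|_2=\|b\|_2$. Also $\|x\|_1\le\theta^n\|a\|_\infty$ and $\|y\|_1\le\theta^n\|b\|_\infty$. It suffices to take $n$ large.

\emph{Step 3.} Suppose $f,g,h\in L^2_\cS$ are polynomials for which the errors $\|f\bar h\|_*$ and $\|g\bar h-1\|_*$ are less than $\delta^2$. Apply Step 2 to $r=-f\bar h$ and pass to $(f+x,g,h+y)$. The cross terms $f\bar y$, $x\bar h$ and $g\bar y$ are $O(\varepsilon)$ in $L^1$. So the first error becomes as small as we wish, while the second stays below $\delta^2$. For the new triple, apply Step 2 to $r=1-g\bar h$ and pass to $(f,g+x,h+y)$. In this way both errors become less than $(\delta/2)^2$. In $L^2$, the functions $f$ and $g$ have moved by less than $\delta$, and $h$ by less than $2\delta$.

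Start with $(f,g,h)=(5,0,0)$ and $\delta=2$, and iterate. The triples converge in $L^2$, and both errors vanish in the limit. Since $\|f-5\|_2\le4$, we have $\hat f(0)\neq0$.
\end{proof}

\begin{theo}\label{necessity}
A cancellative semigroup that satisfies {\rm(C)} or {\rm(M)} satisfies {\rm(T)}.
\end{theo}

\begin{proof}
By Theorem \ref{commutative}, $\cS$ is commutative. A frame representation of a face extends by zero to a representation of $\cS$, with the same frame vectors and the same algebra. So (C) and (M) pass to faces, and it is enough to refute both when $\cS$ itself is not almost total.

Take $f,g,h$ from Lemma \ref{factor}. Let $p\in L^\infty_U$ be the indicator function of $\{E_U|g|^2\le n\}$, with $n$ so large that $pE_Uf\ne0$. Define
$$Bu=(E_Uu)\,pg\qquad(u\in L^2_\cS).$$
Then $\|Bu\|_2^2=\int|E_Uu|^2\,p\,E_U|g|^2\le n\|u\|_2^2$. For polynomials $u$, and hence for all $u$, we have $Bu\in L^2_\cS$ and
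\begin{equation}\label{Bu}
\int\chi_t(Bu)\bar h=\int\chi_t\,p\,E_Uu\qquad(t\in\cS),
\end{equation}
because $g\bar h-1\in\cZ$. Consider the invariant subspaces
$$N_0=\overline{\operatorname{span}}\{\chi_spg:s\in\cS\setminus U\},\qquad N=\{u\in L^2_\cS:u\bar h\in\cZ\}.$$
Taking $u=1$ and $t\notin U$ in \eqref{Bu} gives $N_0\subseteq N$. Since $N_0\subseteq L^2_{\cS\setminus U}$, we have $BN_0=0$. If $s\in U$, then $B$ commutes with $\lambda(s)$. If $s\notin U$, then $B\lambda(s)=0$ and $\lambda(s)B$ has range in $N_0$.

Finally $f\in N$. But $Bf\notin N$ by \eqref{Bu}, because $pE_Uf$ is a nonzero function with spectrum in $U$. Lemma \ref{obstruction} completes the proof.
\end{proof}

\begin{coro}
For every $k\ge2$ there is a frame representation $\pi$ of $\Z_+^k$ such that $\cA_\pi$ is not maximal abelian. Thus \cite[Conjecture 3.1]{BHKLL} is false.
\end{coro}

\begin{proof}
Given $c$, neither of $c\pm(n,-n,0,\dots,0)$ lies in $\Z_+^k$ when $n$ is large.
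\end{proof}

\section{Dynamical frames by finite width and seminormal semigroups}

We turn to positive results. Let $T\ni0$ be a subsemigroup of an abelian group $K$. Call $x,y\in K$ \emph{comparable} if $x-y\in T\cup(-T)$. A \emph{chain} is a set of pairwise comparable elements, and an \emph{antichain} is a set of pairwise incomparable elements.

\begin{defi}
The \emph{width} $w(K,T)$ is the supremum of the sizes of finite antichains, and $w(\cS)=w(G,\cS)$. The \emph{lifting constant} $\kappa(\cS)\le\infty$ is the infimum of all $C$ with the following property: for every co-invariant $M$ and every Bessel vector $\eta$ of $\lambda_M$, there is $\phi\in L^\infty_\cS$ with $P_M\phi=\eta$ and $\|\phi\|_\infty\le C\|\Theta_\eta\|$.
\end{defi}

To compare these two numbers we need one analytic and one combinatorial lemma.

\begin{lem}\label{majorant}
Suppose $w=w(\cS)<\infty$.
\begin{itemize}
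\item[(i)] For $0\le u\in L^2$ there is $v\in L^2_\cS$ with $\re v\ge u$ and $\|v\|_2\le\sqrt{2w}\,\|u\|_2$.
\item[(ii)] If $v\in L^2_\cS$ and $\re v\ge\varepsilon>0$, then $1/v\in L^\infty_\cS$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $A=\cS\cup(-\cS)$, and let $P_J$ denote the projection of $L^2$ onto $L^2_J$. We claim that
\begin{equation}\label{positive}
\|p\|_2^2\le w\|P_Ap\|_2^2\qquad(0\le p\in L^2).
\end{equation}
The function $q=|\hat p|^2$ is nonnegative, summable and positive definite on $G$. Dilworth's theorem \cite{Dilworth} says that a finite partially ordered set with no antichain of size $w+1$ is a union of $w$ chains. Applying it in $G/U$, we partition $\Phi_n$ into chains $C_1,\dots,C_w$. The Cauchy--Schwarz inequality for the positive form defined by $q$ gives
$$\sum_{x,y\in\Phi_n}q(x-y)\le w\sum_{i=1}^w\sum_{x,y\in C_i}q(x-y)\le w|\Phi_n|\sum_{\gamma\in A}q(\gamma).$$
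Dividing by $|\Phi_n|$ and letting $n\to\infty$ proves \eqref{positive}.

Consider the real $L^2$ functions that lie below some real $k\in L^2_A$ with $\|k\|_2\le\sqrt w\|u\|_2$. They form a closed convex set, since it is the sum of a weakly compact ball and a closed cone. If $u$ were not in this set, a separating function $p$ would be nonnegative and would satisfy $\langle u,p\rangle>\sqrt w\|u\|_2\|P_Ap\|_2$. This contradicts \eqref{positive}. So $u\le k$ for some such $k$. The function $v=P_Uk+2P_{\cS\setminus U}k$ has $\re v=k$ and $\|v\|_2^2\le2\|k\|_2^2$.

(ii) The Fej\'er means $v_n$ of $v$ are polynomials with $\re v_n\ge\varepsilon$. For small $\tau>0$, the series $1/v_n=\tau\sum_j(1-\tau v_n)^j$ converges uniformly, so $1/v_n\in L^\infty_\cS$. Moreover $|1/v_n-1/v|\le\varepsilon^{-2}|v_n-v|\to0$ in $L^2$.
\end{proof}

Call a finite family $(\gamma_j)$ in $K$ a \emph{cube} for $(K,T)$ if $\Sigma(\gamma)\cap T=\emptyset$. Let $d(K,T)$ be the supremum of the lengths of cubes. We shall use the following standard consequence of separation in $K\otimes\mathbb Q$.
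\begin{itemize}
\item[(Sep)] If $K$ is finitely generated, $D\subseteq K$ is finite, and no nonempty sum of elements of $D$ (with repetitions) is zero, then some homomorphism $K\to\Z$ is strictly positive on $D$.
\end{itemize}

\begin{lem}\label{cubes}
$w(K,T)\le9^{d(K,T)}$.
\end{lem}

\begin{proof}
Assume $d=d(K,T)<\infty$. First we note that
\begin{equation}\label{box}
\begin{gathered}
\text{if }\textstyle\sum_ia_i\beta_i\notin T\text{ for all integer vectors }(a_i)\neq0\text{ with }|a_i|<m_i,\\
\text{then }\textstyle\prod_im_i\le3^d.
\end{gathered}
\end{equation}
Indeed, the elements $2^j\beta_i$ with $0\le j<\lfloor\log_2m_i\rfloor$ form a cube, and $m\le3^{\lfloor\log_2m\rfloor}$ for every integer $m\ge1$.

Passing to the subgroup generated by a finite antichain, we may assume that $K$ is finitely generated. We use induction on its rank. After factoring out $T\cap(-T)$, we may assume that $T$ has no nonzero units. Then $T$ meets the torsion subgroup $K_t$ only in $0$, and $|K_t|\le3^d$ by \eqref{box}.

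For $\gamma\in K$, the family $\gamma,2\gamma,\dots,2^d\gamma$ is not a cube. So one of $\pm m\gamma$ lies in $T$, where $m=(2^{d+1})!$. Hence the semigroup $V=\{\gamma:m\gamma\in T\}$ satisfies
$$V\cup(-V)=K,\qquad V\cap(-V)=K_t,\qquad mV\subseteq T\subseteq V.$$
In particular it defines a total order on $K/K_t$.

\emph{Case 1: the order is archimedean.} Replacing $K$ by a complement of $K_t$ divides the width by at most $3^d$. By H\"older's embedding theorem, it is therefore enough to prove $w\le3^d$ when $K\subseteq\R$ and $V=K\cap[0,\infty)$. This is trivial if $K=0$. If $K$ is infinite cyclic, say $K=\Z$, let $m_1$ be the least positive element of $T$. The cosets of $m_1\Z$ are chains, so $w\le m_1\le3^d$ by \eqref{box}.

Otherwise $K$ is dense in $\R$. Let $K'$ be the union of those cosets $\Gamma$ of $mK$ for which $\inf(T\cap\Gamma)=0$. It is closed under addition, and $K/mK$ is finite, so $K'$ is a subgroup. If $0<\gamma\in K'$, choose $t\in T\cap(\gamma+mK)$ with $t<\gamma$. Then $\gamma\in t+mV\subseteq T$. Thus $K'$ is a chain and $w\le[K:K']$.

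There is also $\varepsilon>0$ with $T\cap(-\varepsilon,\varepsilon)\subseteq K'$. Write $K/K'=\bigoplus_i\Z/m_i\Z$. As $K'$ is dense, the generators have representatives $\beta_i$ with $\sum m_i|\beta_i|<\varepsilon$. Now \eqref{box} gives $[K:K']\le3^d$.

\emph{Case 2: the order is not archimedean.} There is $0\ne a\in T$ for which the convex subgroup
$$C=\{\gamma:na+\gamma,\ na-\gamma\in V\text{ for some }n\ge1\}$$
is proper. The set $V^+=V\setminus C$ is closed under addition and under translation by $C$. Put $T_1=T\cap C$, $K_1=T_1-T_1$ and $K_2=K/K_1$. Since $mC\subseteq K_1\subseteq C$, both $K_1$ and $K_2$ have smaller rank than $K$. Let $T_2\subseteq K_2$ be the semigroup consisting of $0$ and the cosets contained in $T$.

An antichain in $K$ meets each coset of $K_1$ in at most $w(K_1,T_1)$ points, and its image is an antichain for $T_2$. So $w\le w(K_1,T_1)\,w(K_2,T_2)$. By induction, it remains to show that $d\ge d(K_1,T_1)+d(K_2,T_2)$.

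If $t\in T_1$ and $na-t\in V$, then $mna-t=m(na-t)+(m-1)t\in T$. Hence
\begin{equation}\label{unit}
y+ka\in T\qquad\text{for each }y\in K_1\text{ and all large }k.
\end{equation}
Let $(\gamma_i)$ be a cube for $(K_1,T_1)$, and let $(\beta_j)$ in $K$ represent a cube for $(K_2,T_2)$. By (Sep) there is a homomorphism $\ell:K\to\Z$ that is positive on $\Sigma(\beta)\cap V^+$. We claim that for large $k$ the elements $\gamma_i$ and $\beta_j-k\ell(\beta_j)a$ together form a cube for $(K,T)$.

Signed sums of the $\gamma_i$ alone avoid $T$. Any other signed sum has the form $x=\sigma+y-k\ell(\sigma)a$, with $\sigma\in\Sigma(\beta)$ and $y\in\Sigma(\gamma)\cup\{0\}$. It lies in the coset $\sigma+K_1\neq K_1$. If $\sigma\notin V^+$, this coset misses $T$, because $T\subseteq K_1\cup V^+$. If $\sigma\in V^+$, fix $x_\sigma\in(\sigma+K_1)\setminus T$, which exists because the coset is not in $T_2$. By \eqref{unit}, $x_\sigma-x\in T$ for large $k$, and so $x\notin T$.
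\end{proof}

\begin{theo}\label{lifting}
For every commutative cancellative semigroup $\cS$,
$$w(\cS)^{1/21}\le\kappa(\cS)\le\sqrt{2w(\cS)}.$$
In particular, Bessel vectors lift with a uniform bound if and only if $\cS$ has finite width.
\end{theo}

\begin{proof}
Suppose $w=w(\cS)<\infty$. Let $M=L^2_\cS\ominus N$ be co-invariant, let $\eta$ be a Bessel vector of $\lambda_M$, and put $X=\Theta_\eta^*$. Given $h\in L^2\ominus N$, take $v$ from Lemma \ref{majorant} with $u=|h|^{1/2}+\varepsilon$. By \eqref{module}, $\eta=X(v^{-1}v)$ differs from $v^{-1}Xv$ by an element of $N$. Therefore
$$|\langle\eta,h\rangle|\le\|Xv\|_2\,\|h/v\|_2\le\sqrt{2w}\,\|X\|\,\big(\|h\|_1^{1/2}+\varepsilon\big)\,\|h\|_1^{1/2}.$$
Let $\varepsilon\to0$. The Hahn--Banach theorem gives $\phi\in L^\infty$ with $\|\phi\|_\infty\le\sqrt{2w}\|X\|$ and $\langle\phi,h\rangle=\langle\eta,h\rangle$ for all $h\in L^2\ominus N$. Then $\phi-\eta\in N$, so $\phi\in L^\infty_\cS$ and $P_M\phi=\eta$.

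For the lower bound, take a cube of length $n$ for $(G,\cS)$. Let $R$ be as in Lemma \ref{riesz}, and choose $t$ with $g=\chi_tR\in L^2_\cS$. Then $\|g\|_2=1$, and $\langle\chi_sg,g\rangle=0$ for $0\ne s\in\cS$. So $g$ lies in the co-invariant subspace
$$M=L^2_\cS\ominus\overline{\operatorname{span}}\{\chi_sg:s\in\cS\setminus U\}.$$
The family $\{\chi_sg\}_{s\in U}$ is orthonormal, and $\lambda_M(s)g=0$ for $s\notin U$. Thus $g$ is a Bessel vector of $\lambda_M$ with $\|\Theta_g\|\le1$. If $P_M\phi=g$, then $1=\langle\phi,g\rangle\le\theta^n\|\phi\|_\infty$. Hence $\kappa(\cS)\ge\theta^{-n}$. Since $\theta^{-21}>9$, Lemma \ref{cubes} finishes the proof.
\end{proof}

\begin{coro}\label{finitewidth}
If $\cS$ has finite width, then it satisfies {\rm(C)} and {\rm(M)}. Moreover, if $\xi$ is a frame vector of $\pi$, the Bessel vectors of $\pi$ are exactly the vectors $A\xi$ with $A\in\cA_\pi$.
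\end{coro}

\begin{proof}
If $T\in\cA_\pi'$, then $T\xi$ is Bessel, with intertwiner $T\Theta_\xi^*$. Conversely, Theorem \ref{lifting}, applied to the model of $(\pi,\xi)$, shows that every Bessel vector is $A\xi$ for some $A\in\cA_\pi$. So every intertwiner vanishes on $\ker\Theta_\xi^*$, which gives (C). If $T\in\cA_\pi'$ and $T\xi=A\xi$ with $A\in\cA_\pi$, then $T=A$ because $\xi$ is cyclic. This gives (M).
\end{proof}

We can now settle the finitely generated case.

\begin{theo}\label{fg}
For a finitely generated cancellative semigroup $\cS$ the following are equivalent:
\begin{itemize}
\item[(i)] Every frame representation of $\cS$ is central.
\item[(ii)] Every frame representation of $\cS$ generates a maximal abelian wot-closed algebra.
\item[(iii)] $\cS$ satisfies {\rm(T)}.
\item[(iv)] $\cS$ is commutative and the abelian group $G/U$ has rank at most one.
\item[(v)] $\cS$ is commutative and has finite width.
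\end{itemize}
\end{theo}

\begin{proof}
By Corollary \ref{finitewidth} and Theorem \ref{necessity}, only (iii)$\Rightarrow$(iv)$\Rightarrow$(v) remain. Almost totality and width are unchanged when we factor out $U$. So assume $U=0$ and $\cS\ne0$.

By (Sep), some homomorphism $\ell:G\to\Z$ is positive on the nonzero generators. Each level set of $\ell$ then meets $\cS$ in a finite set. If $G$ has rank at least two, then $\ker\ell$ is infinite. So for any $c$ there is $\gamma\in\ker\ell$ with neither of $c\pm\gamma$ in $\cS$, and (iii) fails.

If $G$ has rank at most one, take $0\ne a\in\cS$. It has infinite order, so $\Z a$ has finite index in $G$. The cosets of $\Z a$ are chains, and (v) follows.
\end{proof}

Thus (C) and (M) hold for every numerical semigroup. For the hybrid semigroups $\mathcal G\times\Z_+^m$ of \cite{BHKLL}, with $\mathcal G$ a finite abelian group, they hold exactly when $m\le1$.

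Without finite generation, (C) can hold although the width is infinite, and we need an argument that avoids lifting. Recall that $\cS$ is \emph{seminormal} if $\gamma\in G$ and $2\gamma,3\gamma\in\cS$ imply $\gamma\in\cS$. In that case $\gamma\in\cS$ whenever $n\gamma\in\cS$ for all large $n$; otherwise consider the largest $n$ with $n\gamma\notin\cS$. Faces of seminormal semigroups are seminormal.

\begin{lem}\label{valuation}
Let $F$ be seminormal and almost total, but not a group, and put $K=F-F$. There is a semigroup $V$ with $F\subseteq V\subseteq K$ and $V\cup(-V)=K$ such that $J=V\setminus(-V)$ is nonempty and contained in $F$.
\end{lem}

\begin{proof}
Let $c$ be as in the definition of almost totality. Applying that definition to $\gamma-c$, we see that for $\gamma\in K$,
\begin{equation}\label{twoc}
2c-\gamma\notin F\quad\Longrightarrow\quad\gamma\in F.
\end{equation}
The semigroup $V_0=F-\Z_+c$ satisfies $V_0\cup(-V_0)=K$. If $V_0\ne K$, then $V=V_0$ works by \eqref{twoc}.

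If $V_0=K$, then $c$ is an order unit of the nonzero partially ordered group $K/(F\cap(-F))$. Every such group has a state \cite[Chapter 4]{Goodearl}. That is, there is a homomorphism $\nu:K\to\R$ with $\nu\ge0$ on $F$ and $\nu(c)=1$. By \eqref{twoc}, $F$ contains $\{\nu>2\}$, and by seminormality it contains $\{\nu>0\}$. Take $V=\{\nu\ge0\}$.
\end{proof}

\begin{lem}\label{hankel}
Let $\cS$ be seminormal and satisfy {\rm(T)}. Suppose that $g$ and $f_j,h_j,q_j$ $(1\le j\le n)$ belong to $L^2_\cS$, and that
$$\sum_jf_j\bar h_j\in\cZ,\qquad g\bar h_j-\bar q_j\in\cZ\quad(1\le j\le n).$$
Then $\sum_j\langle f_j,q_j\rangle=0$.
\end{lem}

\begin{proof}
Regard $f,h,q$ as vector functions, and write $a\cdot b=\sum a_jb_j$. For a face $F$ put $E_F=E_{F-F}$, $f_F=E_Ff$ and $g_F=E_Fg$. The functions $f_F$ and $g_F$ are the parts of $f$ and $g$ with spectrum in $F$. Call $F$ \emph{good} if
\begin{equation}\label{good}
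E_F\big((f-f_F)\cdot\bar q\big)=g_F\,E_F(f\cdot\bar h)-f_F\cdot E_F(g\bar h)\quad\text{a.e.}
\end{equation}
The two terms on the right need not be integrable. The face $\cS$ is good, since both sides then vanish. We show that $U$ is good.

\emph{The intersection $F$ of a nested family of good faces is good.} Since $\cS$ is countable, $F$ is the intersection of a decreasing sequence of good faces $F_i$. Let $K=\bigcap_i(F_i-F_i)$. The contractions $E_{F_i}$ converge to $E_K$ on characters, and hence strongly on $L^1$. Also $f_{F_i}\to f_F$ and $g_{F_i}\to g_F$ in $L^2$. Taking limits in measure gives \eqref{good} with $E_K$ in place of the three operators $E_F$. Multiply this identity by the indicator function of $\{|f_F|+|g_F|\le k\}$, apply $E_F$, and let $k\to\infty$. As $F-F\subseteq K$, we obtain \eqref{good}.

\emph{A good face $F\ne U$ contains a smaller good face.} Take $V$ and $J$ from Lemma \ref{valuation}, and put $F'=F\setminus J=F\cap(-V)$. This is a face properly contained in $F$. We have $F'-F'\subseteq V$ and $V+J\subseteq J$. The functions $f_J=f_F-f_{F'}$ and $g_J=g_F-g_{F'}$ have spectrum in $J$.

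The semigroup $V$ has width one. Apply Lemma \ref{majorant} to it, on the dual of $F-F$, with
$$u=|f_J|+|g_J|+|f_{F'}|+|g_{F'}|\in L^2_{F-F},$$
and put $\phi_k=(1+v/k)^{-1}$. Then $\phi_k\in L^\infty_V$, $|\phi_k|\le1$, $|\phi_k|u\le k$, and $\phi_k\to1$ a.e. Define
$$W_F=(f-f_F)\cdot\bar q-g_F\,(f\cdot\bar h)+f_F\cdot g\bar h,$$
and define $W_{F'}$ in the same way. The functions $\phi_k$, $\phi_kf_F$ and $\phi_kg_F$ are bounded and fixed by $E_F$. So $\phi_kW_F\in L^1$, and \eqref{good} gives $E_F(\phi_kW_F)=0$. Next,
$$\phi_k(W_{F'}-W_F)=\phi_kf_J\cdot(\bar q-g\bar h)+\phi_kg_J\,(f\cdot\bar h).$$
This is a sum of terms $\psi r$ with $\psi\in L^\infty_J$ and $r\in\cZ$. For $\gamma\in F'-F'$ we have $\chi_\gamma\psi\in L^\infty_\cS$, so $\int\chi_\gamma\psi r=0$. Thus $E_{F'}(\psi r)=0$, and it follows that $E_{F'}(\phi_kW_{F'})=0$. Taking the factors $g_{F'}$ and $f_{F'}$ outside the conditional expectation, we get
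$$E_{F'}\big(\phi_k(f-f_{F'})\cdot\bar q\big)=g_{F'}\,E_{F'}(\phi_kf\cdot\bar h)-f_{F'}\cdot E_{F'}(\phi_kg\bar h).$$
As $k\to\infty$, the three conditional expectations converge in $L^1$ by dominated convergence. So $F'$ is good.

By Zorn's lemma there is a minimal good face, and it must be $U$. The hypotheses give $E_U(f\cdot\bar h)=0$ and $E_U(g\bar h)=E_U\bar q$. So \eqref{good} for $U$ says that $E_U(f\cdot\bar q)=0$, and integration finishes the proof.
\end{proof}

\begin{theo}\label{seminormal}
For a seminormal commutative cancellative semigroup, {\rm(C)}, {\rm(M)} and {\rm(T)} are equivalent.
\end{theo}

\begin{proof}
By Theorem \ref{necessity} it suffices to assume (T) and prove (C) and (M). We may work with a model representation $\pi=\lambda_M$. Let $X$ be an intertwiner and $g=X1$. For $h\in M$ and $q=X^*h$ we have $\langle\chi_s,q\rangle=\langle\chi_sg,h\rangle$ for all $s\in\cS$, that is, $g\bar h-\bar q\in\cZ$. So by Lemma \ref{hankel}, for finitely many $f_j\in L^2_\cS$ and $h_j\in M$,
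\begin{equation}\label{annihilate}
\sum_jf_j\bar h_j\in\cZ\quad\Longrightarrow\quad\sum_j\langle Xf_j,h_j\rangle=0.
\end{equation}
If $f\in L^2_\cS\ominus M$, then $f\bar h\in\cZ$ for all $h\in M$, so $Xf=0$. Proposition \ref{criterion} now gives (C).

If $T\in\cA_\pi'$, apply \eqref{annihilate} to $X=TP_M$. It shows that every wot-continuous functional vanishing on $\pi(\cS)$ vanishes at $T$. Hence $T\in\cA_\pi$, which gives (M).
\end{proof}

\begin{rem}
We record three examples.

(a) Let $C\subsetneq\R^k$ be a closed convex cone with nonempty interior. Then $C\cap\Z^k$ satisfies (C), or (M), exactly when $C$ is a half-space. A half-space gives width one. Conversely, almost totality applied to $n\gamma$, with $n\to\infty$, forces $C\cup(-C)=\R^k$.

(b) The semigroup $\{0\}\cup(\Z\times\{1,2,\dots\})$ is seminormal. Its only nonzero face is itself, and it is almost total with $c=(0,1)$. So it satisfies (C) and (M), although its width and its lifting constant are infinite.

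(c) The unital subsemigroup of $\mathbb Q_+$ generated by the numbers $1/p$, $p$ prime, has rank one but satisfies neither (C) nor (M). Given $c$, take more than $3(c+1)$ odd primes not dividing its denominator, and let $\gamma$ be the fractional part of the sum of $(p-1)/(2p)$ over these primes. A representation of $c\pm\gamma$ would use each such $1/p$ at least $(p-1)/2$ times, and so would exceed $c+1$.
\end{rem}

One might hope that (T) is sufficient for every cancellative semigroup. This is not so.

\begin{prop}\label{limit}
The semigroup
$$\cS=\{0\}\cup(\Z_+^2\times\{1\})\cup(\Z^2\times\{2,3,\dots\})\subseteq\Z^3$$
satisfies {\rm(T)}, but neither {\rm(C)} nor {\rm(M)}.
\end{prop}

\begin{proof}
The only faces are $\{0\}$ and $\cS$, and $\cS$ is almost total with $c=(0,0,2)$. Put $z=\chi_{(0,0,1)}$. Write $u\in L^2_\cS$ as $\sum_{j\ge0}z^ju_j$, where $u_0\in\mathbb C$, $u_1\in L^2_{\Z_+^2}$, and $u_j\in L^2(\mathbb T^2)$ for $j\ge2$. Take $f,g,h$ from Lemma \ref{factor} for the semigroup $\Z_+^2$, and define
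$$N_0=\{u:u_0=0,\ u_1=0,\ u_2\perp h\},\qquad N=N_0\oplus\mathbb Czf,$$
$$Bu=u_0\,zg+\hat u_1(0)\,z^2h/\|h\|_2^2.$$
The subspace $N_0$ is invariant, and so is $N$, because $\chi_af\perp h$ for $a\in\Z_+^2$. Clearly $BN_0=0$.

For $s=(a,1)$, both $B\lambda(s)u$ and $\lambda(s)Bu$ are congruent to $u_0\delta_{a,0}z^2h/\|h\|_2^2$ modulo $N_0$, since $\langle\chi_ag,h\rangle=\delta_{a,0}$. If the last coordinate of $s$ is at least two, both lie in $N_0$. Finally, $B(zf)=\hat f(0)z^2h/\|h\|_2^2\notin N$. So Lemma \ref{obstruction} applies.
\end{proof}

\begin{rem}
Among cancellative semigroups, our results decide (C) and (M) except for those that satisfy (T), have infinite width and are not seminormal. None of these is finitely generated. We do not have a criterion for this remaining class.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACCP} A. Aguilera, C. Cabrelli, D. Carbajal and V. Paternostro, \emph{Frames by orbits of two operators that commute}, Appl. Comput. Harmon. Anal. 66 (2023), 46--61.

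\bibitem{ACMT} A. Aldroubi, C. Cabrelli, U. Molter and S. Tang, \emph{Dynamical sampling}, Appl. Comput. Harmon. Anal. 42 (2017), 378--401.

\bibitem{BHKLL} V. Bailey, D. Han, K. Kornelson, D. Larson and R. Liu, \emph{Dynamical frames and hyperinvariant subspaces}, Appl. Comput. Harmon. Anal. 81 (2026), 101824. Statements and numbering are quoted from arXiv:2505.19303.

\bibitem{BFP} H. Bercovici, C. Foias and C. Pearcy, \emph{Dual algebras with applications to invariant subspaces and dilation theory}, CBMS Regional Conf. Ser. in Math. 56, Amer. Math. Soc., 1985.

\bibitem{BW} H. Bercovici and D. Westwood, \emph{The factorization of functions in the polydisc}, Houston J. Math. 18 (1992), 1--6.

\bibitem{Brown} S. W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory 1 (1978), 310--333.

\bibitem{Ch} J. Cheshmavar, \emph{Remarks on a conjecture of Bailey, Han, Kornelson, Larson, and Liu on frame representations of commutative semigroups}, arXiv:2612.42069.

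\bibitem{CHP} O. Christensen, M. Hasannasab and F. Philipp, \emph{Frame properties of operator orbits}, Math. Nachr. 293 (2020), 52--66.

\bibitem{DGL} H. Dan, K. Guo and D. Li, \emph{Weighted frames and the Douglas--Foias problem}, arXiv:2610.15646.

\bibitem{Dilworth} R. P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. 51 (1950), 161--166.

\bibitem{GP} P. G\'erard and A. Pushnitski, \emph{Unbounded Hankel operators and the flow of the cubic Szeg\H{o} equation}, arXiv:2206.11543.

\bibitem{Goodearl} K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

\bibitem{HL} D. Han and D. Larson, \emph{Frames, bases and group representations}, Mem. Amer. Math. Soc. 147 (2000), no. 697.

\bibitem{HeL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. 99 (1958), 165--202.

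\bibitem{Sarason} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. 127 (1967), 179--203.

\end{thebibliography}
\end{document}
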